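# Minimax rates for dynamic ranking with arbitrary comparison graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araya, Karlé and Tyagi bounded the error of dynamic translation synchronization when every comparison graph is connected. They left open disconnected graphs, lower bounds, and binary (Bradley–Terry–Luce) outcomes. We determine the minimax risk for every sequence of graphs, within a factor 2.34. We also express it through effective resistances and minimum cuts of time windows, find the exact asymptotic constant for homogeneous schedules, and give the sharp rate for sparse Erdős–Rényi schedules. For binary outcomes with a fixed number of items, we determine the minimax rate for every schedule.

## 1. Setting and previous results

There are $n\ge2$ items and $N=T+1\ge2$ times. A *schedule* is a sequence $G_1,\dots,G_N$ of multigraphs on $[n]$, possibly empty. An edge $e=\{i,j\}$ has a time $t(e)$ and an incidence vector $x_e=\mathbf e_i-\mathbf e_j$. The strengths $z_t$ lie in $H=\mathbf 1^\perp\subset\mathbb R^n$, and we observe
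$$y_e=x_e^\top z_{t(e)}+\varepsilon_e,\qquad\text{that is,}\qquad y=Xz+\varepsilon,\quad \varepsilon\sim\mathcal N(0,\sigma^2\mathrm{Id}).$$
Put $(Dz)_t=z_{t+1}-z_t$, $\Delta=D^\top D$ and $A=X^\top X$. The diagonal blocks of $A$ are the Laplacians $L_t$. Laplacians are always restricted to $H$, and $X,A,\Delta$ to $H^N$. For $S,\sigma>0$, the minimax risk is
$$R=\inf_{\hat z}\ \sup_{z\in H^N:\ \|Dz\|^2\le S}\mathbb E\|\hat z-z\|^2 .$$
This is the smoothness class of [AKT], with $S=S_T/n$. Unless a subscript says otherwise, $\lesssim$ and $\asymp$ hide absolute constants.

**Previous results.**

* [AKT] assume that every $G_t$ is connected. For the penalized estimator
$$\hat z_\lambda=\arg\min_z\ \|y-Xz\|^2+\lambda\|Dz\|^2\tag{1}$$
they obtain the leading term $N^{4/5}S^{1/5}$. They obtain $N^{2/3}S^{1/3}$ under an extra matrix inequality, or with a projection estimator.
* Tyagi [Ty] removes the extra inequality. With $a=\min_t\lambda_{\min}(L_t)$, optimizing his general bound gives $S^{1/3}(\sigma^2nN\|A\|/a^2)^{2/3}+\sigma^2n\|A\|/a^2$. He also treats disconnected layers coupled by a star or a complete graph. For layers ordered in time, he notes that his results are meaningful only if every $G_t$ is connected.
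* Upper bounds that allow disconnected graphs exist in related models: angular synchronization on random graphs [ACT], and binary outcomes under Lipschitz smoothness [BLSR, KT].
* For general linear models on compact ellipsoids, Pathak, Wainwright and Xiao [PWX] characterize the minimax risk within a factor 4, as a supremum over prior covariance matrices.

I know of no earlier lower bound worked out for this model, and no earlier rate for it with disconnected graphs.

## 2. Results

Let $\nu(\lambda,s)$ be the number of eigenvalues of $sA+\lambda\Delta$ that are less than 1. This operator is the Laplacian of a graph on $[n]\times[N]$, with weight $s$ on comparisons and weight $\lambda$ on time steps.

**Theorem 1 (every schedule).** Let
$$\Psi=\inf_{\lambda\ge0}\Big\{\lambda S+\sigma^2\int_0^\infty\nu(\lambda,s)\,ds\Big\}.$$
For every schedule and all $n,N,S,\sigma$,
$$\Psi/\sqrt{2e}\ \le\ R\ \le\ \Psi .$$
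The upper bound is achieved by (1) with suitably reweighted residuals.

For an interval $I\subset[N]$, let $G_I$ be the union of the $G_t$, $t\in I$, counted with multiplicity. Let $L_I$ be its Laplacian and $\kappa_I$ the size of its minimum cut. Put $r_I=\operatorname{tr}L_I^{-1}$. This is $1/n$ times the sum of all pairwise effective resistances, and is infinite if $G_I$ is disconnected. Define
$$I(t,h)=[t-h,t+h]\cap[N],\qquad \rho(L)=\min\{n^2,\ 2\lambda_{\max}(L)/\lambda_{\min}(L)\}.$$
Infima over $h$ run over the integers $h\ge0$.

**Theorem 2 (resistances and cuts).** Let $\Phi(S)=\inf_h\{h^2S+\sigma^2\sum_t r_{I(t,h)}\}$ and $\rho_h=\max_t\rho(L_{I(t,h)})$. For every schedule,
$$\frac{\Phi(S)}{512}\ \le\ R\ \le\ \inf_h\Big\{2\rho_hh^2S+\sigma^2\sum_tr_{I(t,h)}\Big\}\ \le\ \Phi(2n^2S).$$
The order $n^2$ in the last expression cannot be improved. For fixed $n$,
$$R\ \asymp_n\ \inf_h\Big\{h^2S+\sigma^2\sum_t\frac1{\kappa_{I(t,h)}}\Big\}.$$

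Thus, for fixed $n$ and $\sigma$, consistency ($R/N\to0$) holds **if and only if** there are $h_N$ with $h_N^2S=o(N)$ and $\sum_t1/\kappa_{I(t,h_N)}=o(N)$.

If $G_I$ is disconnected, every $h$ with $2h+1\le|I|$ gives an infinite sum. Hence
$$G_I\text{ disconnected}\quad\Longrightarrow\quad R\gtrsim|I|^2S.\tag{2}$$
So connectivity of the overall union is not enough. For $S=1$, one item left idle for $\sqrt N$ consecutive steps prevents consistency.

**Theorem 3 (the original estimator).** Suppose $[N]$ is partitioned into intervals $I$ with $|I|\le w$, $\lambda_{\min}(L_I)\ge a|I|>0$ and $\rho(L_I)\le\rho$. Put $h=\max\{(\sigma^2nN/(aS))^{1/3},\sqrt{\rho w(w-1)}\}$ and $\lambda=2ah^2$. Whenever $\|Dz\|^2\le S$,
$$\mathbb E\|\hat z_\lambda-z\|^2\le 6S^{1/3}\Big(\frac{\sigma^2nN}a\Big)^{2/3}+\frac{2\sigma^2n}a+4\rho w(w-1)S .$$
However, there are connected schedules on which $\hat z_\lambda$ has worst-case risk $\gtrsim n^{1/3}R$ for every $\lambda$.

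Here every $G_t$ may be disconnected. Even for $w=1$, the bound removes the condition number $\|A\|/a$ from the previous best result.

**Theorem 4 (exact constant).** Consider a sequence of problems in which all parameters may vary. Suppose $[N]$ is partitioned into intervals of length at most $w$ such that
$$(1-\epsilon)\bar L\preceq L_I/|I|\preceq(1+\epsilon)\bar L,\qquad \bar L\succ0,\quad\epsilon\to0.$$
Put $r=\operatorname{tr}\bar L^{-1}$ and $h_0=(\sigma^2Nr/S)^{1/3}$. If $w\sqrt{\rho(\bar L)}=o(h_0)$ and $h_0=o(N)$, then
$$R\sim\Big(\frac3{4\pi^2}\Big)^{1/3}S^{1/3}(\sigma^2Nr)^{2/3}.$$

**Theorem 5 (random schedules).** Let the $G_t$ be independent $G(n,p)$ graphs with $p\le1/2$ and $npN\ge C_0\log n$, where $C_0$ is a large absolute constant. Put $M=n^2pN$ and $g=\log M/(np)$. With probability at least $1-3M^{-1/2}$, the realized schedule satisfies, for all $\sigma$ and all $S\le\sigma^2N/p$,
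$$R\ \asymp\ S^{1/3}\Big(\frac{\sigma^2N}p\Big)^{2/3}+\frac{\sigma^2}p+g^2S ,$$
and the estimator (1) attains this rate. If $\max(1,g)\ll(\sigma^2N/(pS))^{1/3}\ll N$, the conclusion of Theorem 4 holds in probability with $r=(n-1)/(np)$.

Up to a constant, the condition on $npN$ is the connectivity threshold of the overall union.

For binary outcomes, let $\psi(x)=1/(1+e^{-x})$ and let the $y_e$ be independent Bernoulli variables with means $\psi(x_e^\top z_{t(e)})$. We add the usual constraint $z_t\in B_b=\{u\in H:\max u-\min u\le b\}$, where $b>0$.

**Theorem 6 (Bradley–Terry–Luce).**

(a) For every schedule, the minimax risk is
$$\asymp_{n,b}\ \inf_h\Big\{h^2S+\sum_t\frac1{1+\kappa_{I(t,h)}}\Big\}.$$

(b) Let the $G_t$ be independent $G(n,p)$ graphs, and let the expectation in the risk include the graphs. For all $n,N,S$ and $p\in(0,1]$, the minimax risk is
$$\asymp_b\ \min\big\{nN,\ \ N/p,\ \ S^{1/3}(N/p)^{2/3}+1/p\big\}.$$

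**Subgaussian noise.** The estimators in Theorems 1–5 are linear, so their error is a deterministic bias plus $P\varepsilon$ for some matrix $P$. If $\mathbb Ee^{u^\top\varepsilon}\le e^{\sigma^2\|u\|^2/2}$ for all $u$, then $\|P\varepsilon\|^2\le\sigma^2\|P\|_F^2(1+2\sqrt x+2x)$ with probability at least $1-e^{-x}$ [HKZ]. So their upper bounds, multiplied by $4+6\log(1/\delta)$, hold with probability $1-\delta$ for subgaussian noise.

**Scope.** As in [AKT, Ty], tuning uses $S$ and $\sigma$. Theorem 6 uses likelihood and moment estimators, because the empirical log-odds used in [AKT] are undefined with one game per edge.

**Two standard facts.** First, the Laplacian of the path on $[N]$ has orthonormal eigenvectors $u_0,\dots,u_{N-1}$ with eigenvalues
$$\mu_k=4\sin^2\frac{\pi k}{2N}\in\Big[\frac{4k^2}{N^2},\frac{\pi^2k^2}{N^2}\Big].$$
Second, if $Y\sim\mathcal N(\theta,\mathrm{Id})$ and $\|P\|\le\sigma$, adding independent $\mathcal N(0,\sigma^2\mathrm{Id}-PP^\top)$ noise to $PY$ gives a sample of $\mathcal N(P\theta,\sigma^2\mathrm{Id})$. Lower bounds for the first experiment therefore apply to the second. We call this *simulation*.

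## 3. Proof of Theorem 1

The argument combines semidefinite duality, as in [JN], with the hardest-rectangle idea of [DLM]. If $G_{[N]}$ is disconnected, then $\ker X\cap\ker D\neq0$ and $R=\Psi=\infty$. Otherwise $A+\Delta\succ0$, which we now assume.

**Step 1: $\Psi$ is the value of the program**
$$\min\{\lambda S+\sigma^2\operatorname{tr}W:\ \lambda\ge0,\ W\succeq0,\ X^\top WX+\lambda\Delta\succeq\mathrm{Id}\}.\tag{3}$$

Let $(\lambda,W)$ be feasible. Take a subspace of dimension $\nu(\lambda,s)$ on which $sA+\lambda\Delta\prec\mathrm{Id}$. Every nonzero $z$ in it satisfies $(Xz)^\top WXz>s\|Xz\|^2$. So $X$ is injective there, and $W$ has at least $\nu(\lambda,s)$ eigenvalues above $s$. Integrating gives $\operatorname{tr}W\ge\int_0^\infty\nu(\lambda,s)\,ds$.

Conversely, suppose this integral is finite. Then $\nu(\lambda,s)=0$ for some $s$, so $\lambda\|Dz\|^2\ge\|z\|^2$ on $\ker X$. For $\lambda'>\lambda$, the form $Q(z)=\|z\|^2-\lambda'\|Dz\|^2$ is therefore negative definite on $\ker X$. Hence
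$$F(u)=\max\{Q(z):Xz=u\}$$
is a quadratic form on the range of $X$, and the maximizer is linear in $u$.

Let $W$ be the positive part of $F$, extended by zero. Then $(\lambda',W)$ is feasible. If $W$ has $m$ eigenvalues above $s>0$, the maximizer lifts their span to an $m$-dimensional space whose nonzero vectors satisfy $Q(z)>s\|Xz\|^2$. Thus $m\le\nu(\lambda,s)$, and $\operatorname{tr}W\le\int_0^\infty\nu(\lambda,s)\,ds$. Let $\lambda'\downarrow\lambda$.

The dual of (3) is
$$\max\{\operatorname{tr}\Sigma:\ \Sigma\succeq0,\ X\Sigma X^\top\preceq\sigma^2\mathrm{Id},\ \operatorname{tr}(\Delta\Sigma)\le S\}.$$
Both programs are strictly feasible, so both attain the value $\Psi$. Fix optimal $\lambda,W,\Sigma$.

**Step 2: upper bound.** Let $\hat z$ minimize $(y-Xz)^\top W(y-Xz)+\lambda\|Dz\|^2$, and put $K=X^\top WX+\lambda\Delta$. Then
$$\hat z-z=P\begin{pmatrix}W^{1/2}\varepsilon\\-\sqrt\lambda Dz\end{pmatrix},\qquad P=K^{-1}\big[X^\top W^{1/2},\ \sqrt\lambda D^\top\big].$$
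Since $PP^\top=K^{-1}\preceq\mathrm{Id}$, we get $\|\hat z-z\|^2\le\varepsilon^\top W\varepsilon+\lambda S$. The right side has mean $\Psi$.

**Step 3: lower bound.** Write $\Sigma=BB^\top$. Multiplying $B$ on the right by an orthogonal matrix, we may assume $B^\top\Delta B$ is diagonal. Take the prior $z=B\xi$, where $\xi$ has independent uniform signs. For every $\xi$ we have $\|Dz\|^2=\operatorname{tr}(\Delta\Sigma)\le S$.

Since $\|XB\|\le\sigma$, simulation lets us assume that $Y\sim\mathcal N(\xi,\mathrm{Id})$ is observed. Given $Y$, the $\xi_i$ are independent with variances $\operatorname{sech}^2Y_i$. The density of $Y_i$ relative to a standard normal $\zeta$ is $e^{-1/2}\cosh y$. Using $\cosh x\le e^{x^2/2}$, the Bayes risk is
$$\operatorname{tr}\Sigma\cdot e^{-1/2}\,\mathbb E\operatorname{sech}\zeta\ \ge\ \Psi e^{-1/2}\,\mathbb Ee^{-\zeta^2/2}=\Psi/\sqrt{2e}.\qquad\square$$

## 4. Two lemmas and the proof of Theorem 2

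Pooling comparisons made at different times can amplify the drift of the strengths. The first lemma bounds this amplification for every graph and all weights. It is a quantitative version, for incidence matrices, of the boundedness of scaled projections [St].

**Lemma 1.** Let $L=\sum_ec_ex_ex_e^\top$ be the Laplacian of a connected multigraph with weights $c_e>0$. Suppose the vectors $v_e\in\mathbb R^n$ satisfy $|v_e(k)|\le\omega(k)$ for all $e,k$. Then $\beta=L^{-1}\sum_ec_ex_ex_e^\top v_e$ satisfies $\|\beta\|^2\le\rho(L)\|\omega\|^2$.

*Proof.* By Cauchy–Schwarz,
$$\beta^\top L\beta\le\sum_ec_e(x_e^\top v_e)^2\le2\sum_kL_{kk}\,\omega(k)^2\le2\lambda_{\max}(L)\|\omega\|^2.$$
This gives the bound with $2\lambda_{\max}/\lambda_{\min}$.

For the bound with $n^2$, fix $i\ne j$. Let $f_e=c_ex_e^\top L^{-1}(\mathbf e_i-\mathbf e_j)$ be the unit electrical flow from $i$ to $j$. It runs from higher to lower potential, so it is acyclic and is a convex combination of unit flows along simple paths. Hence $\sum_{e\ni k}|f_e|\le2$ for every vertex $k$, and
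$$|\beta(i)-\beta(j)|=\Big|\sum_ef_e\,x_e^\top v_e\Big|\le2\sum_k\omega(k)\le2\sqrt n\,\|\omega\|.$$
A centered vector whose entries span a range $\ell$ has squared norm at most $n\ell^2/4$. So $\|\beta\|^2\le n^2\|\omega\|^2$. $\square$

For connected $G_I$, define the pooled estimator $\hat u_I=L_I^{-1}\sum_{e\in G_I}y_ex_e$. It has covariance $\sigma^2L_I^{-1}$ and mean $\bar u_I=L_I^{-1}\sum_{s\in I}L_sz_s$. Let $\mathcal E_I=\sum_{s,s+1\in I}\|z_{s+1}-z_s\|^2$.

Apply Lemma 1 with $v_e=z_{t(e)}-z_t$ and $\omega(k)=\max_{s\in I}|z_s(k)-z_t(k)|$. Cauchy–Schwarz in time then gives
$$\|\bar u_I-z_t\|^2\le\rho(L_I)\,\max_{s\in I}|s-t|\;\mathcal E_I\qquad(t\in I).\tag{4}$$
Each time step lies in at most $2h$ of the windows $I(t,h)$, so
$$\sum_t\mathcal E_{I(t,h)}\le2hS.\tag{5}$$

The second lemma is a form of Assouad's method.

**Lemma 2.** Let $U(h)\in(0,\infty]$. Suppose that for every $h$ and $t$ there are mutually orthogonal vectors $v_{t1},v_{t2},\ldots\in H$ with
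$$v_{tj}^\top L_{I(t,h)}v_{tj}\le\sigma^2/4,\qquad\sum_{t,j}\|v_{tj}\|^2\ge U(h).$$
(If $U(h)=\infty$, we require that the sum can be made arbitrarily large.) Then the minimax risk is at least $\frac1{128}\inf_h\{h^2S+U(h)\}$.

The same holds for binary outcomes with $\sigma^2=4$, provided all signed sums $\sum_j\pm v_{tj}$ lie in $B_b$. If the risk is averaged over a random schedule, it holds with $\mathbb EL_I$ in place of $L_I$.

*Proof.* Fix $h$ and put $m=\min(2h+2,N)$. Every window has $|I(t,h)|\ge m/2$. The tent $\phi_t(s)=(1-|s-t|/(h+1))_+$ is supported on $I(t,h)$ and is at least $1/2$ on at least half of it. Hence
$$\|\phi_t\|^2\ge\frac{|I(t,h)|}8\ge\frac m{16},\qquad\|D\phi_t\|^2\le\frac{2|I(t,h)|}{(h+1)^2}\le\frac{16\|\phi_t\|^2}{(h+1)^2}.$$

Choose a residue class $\mathcal T$ modulo $m$ that carries at least a fraction $1/m$ of $\sum_{t,j}\|v_{tj}\|^2$. For $t\in\mathcal T$, the vectors $\chi_{tj}=\phi_t\otimes v_{tj}$ are mutually orthogonal, and so are the $D\chi_{tj}$. Their total squared norm $V$ is at least $U(h)/16$. For signs $\xi$, put
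$$z_\xi=\theta\sum_{t\in\mathcal T,\,j}\xi_{tj}\chi_{tj},\qquad\theta^2=\min\Big\{1,\frac{(h+1)^2S}{16V}\Big\}.$$
All $z_\xi$ lie in the parameter class.

The Kullback–Leibler divergence between parameters $z,z'$ equals $\|X(z-z')\|^2/(2\sigma^2)$ in the Gaussian model. It is at most $\|X(z-z')\|^2/8$ in the binary model, since $\psi'\le1/4$. For a random schedule, take expectations of these expressions. So flipping one sign has divergence at most $1/2$, and hence total variation at most $1/2$.

Any estimate of a uniformly drawn sign is therefore wrong with probability at least $1/4$. A wrong sign of $\langle\hat z,\chi_{tj}\rangle$ contributes at least $\theta^2\|\chi_{tj}\|^2$ to the loss. So, for every $h$, the risk is at least
$$\theta^2V/4\ \ge\ \tfrac1{64}\min\{(h+1)^2S,\ U(h)\}.$$

If $h^2S<U(h)$ for all $h$, the risk is infinite. Otherwise let $h_*\ge1$ be the least $h$ with $h^2S\ge U(h)$. Evaluating at $h_*$ and $h_*-1$ shows that the infimum is at most $2\min\{h_*^2S,U(h_*-1)\}$. Apply the last display with $h=h_*-1$. $\square$

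**Proof of Theorem 2.** For the upper bound, take $\hat z_t=\hat u_{I(t,h)}$ and use (4) and (5).

For the lower bound, apply Lemma 2 to an orthogonal eigenbasis of $L_{I(t,h)}$. Scale an eigenvector with eigenvalue $\alpha$ to squared norm $\sigma^2/(4\alpha)$, or arbitrarily if $\alpha=0$. This gives $U(h)=\frac{\sigma^2}4\sum_tr_{I(t,h)}$.

The cut formula follows from $4\kappa_I/n^2\le\lambda_{\min}(L_I)\le2\kappa_I$. For the right inequality, test with the centered indicator of a minimum cut. For the left, sort the entries of $u\in H$ and let $d_k$ be the consecutive gaps. At least $\kappa_I$ edges cross each gap, so
$$u^\top L_Iu\ge\kappa_I\sum_k d_k^2\ge\frac{\kappa_I}n\Big(\sum_k d_k\Big)^2\ge\frac{4\kappa_I}{n^2}\|u\|^2.$$

To see that $n^2$ is needed, let $G_t$ alternate between the odd and the even edges of the path on $[n]$. Let $z_t$ be the projection of $(i-\frac{n+1}2)_{i\le n}$ onto $\ker L_t$. Each entry moves by at most $1/2$, so $\|z_{t+1}-z_t\|^2\le n$ and $\|z_t\|^2\ge n(n^2-4)/12$. The parameters $\pm\sqrt{S/(nN)}\,z$ are admissible and indistinguishable, which gives $R\ge(n^2-4)S/12$ for every $\sigma$. But taking $h=1$ shows that $\Phi(cS)\le cS+o(1)$ as $\sigma\to0$, for every $c>0$. $\square$

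## 5. Proof of Theorem 3

For any $z\in H^N$, define $\tilde z_t=\bar u_I$, where $I$ is the block containing $t$. By (4),
$$\|\tilde z-z\|^2\le\rho w(w-1)\|Dz\|^2.\tag{6}$$
Cauchy–Schwarz gives $\bar u_I^\top L_I\bar u_I\le\sum_{s\in I}z_s^\top L_sz_s$, so $a\|\tilde z\|^2\le z^\top Az$. Together these give $\mathrm{Id}\preceq\frac2aA+2h^2\Delta$, and hence
$$K:=A+\lambda\Delta\succeq\tfrac a2(\mathrm{Id}+h^2\Delta).$$

The bias $\beta=-\lambda K^{-1}\Delta z$ satisfies $\beta^\top K\beta\le\lambda S$, because $\lambda DK^{-1}D^\top\preceq\mathrm{Id}$. Thus $\|\beta\|^2\le4h^2S$. The variance is
$$\sigma^2\operatorname{tr}(K^{-1}AK^{-1})\le\sigma^2\operatorname{tr}K^{-1}\le\frac{2\sigma^2n}a\sum_k\frac1{1+h^2\mu_k}\le\frac{2\sigma^2n}a\Big(1+\frac Nh\Big).$$
Substituting $h$ proves the upper bound.

For the last claim, fix $n\ge4$, $S$ and $\sigma$, and let $N$ be large. Let every $G_t$ be a clique on $n-1$ vertices with one pendant vertex attached. Its eigenvalues $\alpha_j$ are $1$, $n$, and $n-1$ with multiplicity $n-3$. So $r\le2$, and Theorem 4 with $w=1$ gives $R\lesssim S^{1/3}(\sigma^2N)^{2/3}$.

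The variance of $\hat z_\lambda$ is
$$\sigma^2\sum_{j,k}\frac{\alpha_j}{(\alpha_j+\lambda\mu_k)^2}\gtrsim\sigma^2\,\#\{k:\lambda\mu_k\le n\}\gtrsim\sigma^2N\min\{1,\sqrt{n/\lambda}\}.$$
For $\lambda\ge1$, its worst squared bias is at least $S\max_k\lambda^2\mu_k/(1+\lambda\mu_k)^2\gtrsim S\min(\lambda,N^2)$. For large $N$, the sum is $\gtrsim n^{1/3}S^{1/3}(\sigma^2N)^{2/3}$ for every $\lambda$. $\square$

## 6. Proof of Theorem 4

The hypotheses imply $h_0\to\infty$ and $w=o(h_0)$. We must show that $R\sim(3/(4\pi^2))^{1/3}h_0^2S$.

**Upper bound.** Put $\check z_t=\hat u_I$ for $t$ in block $I$, and apply Pinsker's filter:
$$\hat z=(\mathrm{Id}-h\Delta^{1/2})_+\,\check z,\qquad h=(6\pi)^{-1/3}h_0.$$
The filter is a contraction and moves $z$ by at most $h\sqrt S$. Since $\rho(L_I)\le\frac{1+\epsilon}{1-\epsilon}\rho(\bar L)$, (6) gives $\|\mathbb E\check z-z\|=o(h\sqrt S)$. So the squared bias is at most $(1+o(1))h^2S$.

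Different blocks are independent. On block $I$, the covariance of $\check z$ is
$$\sigma^2\mathbf 1\mathbf 1^\top\otimes L_I^{-1}\preceq\frac{\sigma^2}{1-\epsilon}\,\mathrm{Id}\otimes\bar L^{-1}.$$
So the variance of $\hat z$ is at most
$$\frac{\sigma^2r}{1-\epsilon}\sum_k(1-h\sqrt{\mu_k})_+^2\sim\frac{\sigma^2rN}{3\pi h}=2h^2S.$$
The risk is at most $(3+o(1))h^2S$, which is the claimed value.

**Lower bound.** We use Pinsker's theorem [Pi]. For independent $Y_k\sim\mathcal N(\theta_k,\eta^2)$, $k\ge1$, with $\sum k^2\theta_k^2\le Q$, the minimax risk satisfies
$$m_\infty(Q,\eta^2)\sim(3/4)^{1/3}Q^{1/3}\eta^{4/3}\qquad\text{as }Q/\eta^2\to\infty.$$
Let $m_J$ be the minimax risk with only the coordinates $k\le J$. Estimating the others by zero shows that $m_J\ge m_\infty-Q/J^2$.

Write $\|z\|_{\bar L}^2=\sum_tz_t^\top\bar Lz_t$, and let $z^\flat$ be the blockwise arithmetic mean of $z$. Jensen's inequality gives $\|Xz^\flat\|^2\le(1+\epsilon)\|z\|^2_{\bar L}$. For $t\in I$,
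$$(z_t-z_t^\flat)^\top L_t(z_t-z_t^\flat)\le w\sum_{s,s+1\in I}(Dz)_s^\top L_t(Dz)_s.$$
Summing over $t$ gives $\|X(z-z^\flat)\|^2\le(1+\epsilon)w^2\|Dz\|^2_{\bar L}$.

Let $(\alpha_j,v_j)$ be orthonormal eigenpairs of $\bar L$, and put $J=\lceil N/\sqrt{wh_0}\rceil$. Restrict to $z=\sum_{k=1}^J\sum_j\theta_{kj}\,u_k\otimes v_j$. For such $z$ we have $\|Dz\|_{\bar L}\le(\pi J/N)\|z\|_{\bar L}$, so
$$\|Xz\|^2\le\tau\sum_{k,j}\alpha_j\theta_{kj}^2,\qquad\tau=(1+\epsilon)(1+\pi wJ/N)^2\to1.$$
By simulation, we may assume that independent $Y_{kj}\sim\mathcal N(\theta_{kj},\sigma^2/(\tau\alpha_j))$ are observed.

Put $Q=SN^2/\pi^2$, $\eta^2=\sigma^2r/\tau$ and $c_j=1/(r\alpha_j)$, so that $\sum_jc_j=1$. The class contains the product over $j$ of the ellipsoids $\sum_kk^2\theta_{kj}^2\le c_jQ$, and the $j$th problem has noise variance $c_j\eta^2$. Taking a product of least favourable priors and rescaling,
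$$R\ge\sum_jm_J(c_jQ,c_j\eta^2)=m_J(Q,\eta^2).$$
Here $Q/\eta^2\asymp(N/h_0)^3\to\infty$ and $Q/J^2\le wh_0S=o(h_0^2S)$. Pinsker's theorem gives the claimed value. $\square$

## 7. Proof of Theorem 5

Put $q=np$ and $h_1=(\sigma^2N/(pS))^{1/3}\ge1$. The claim is $R\asymp h_1^2S+\sigma^2/p+g^2S$. For large $C_0$, we have $\log M\ge1$ and $48g\le N$.

**Concentration.** We use the matrix Chernoff bound [Tr]. If $Z$ is a sum of independent positive semidefinite $d\times d$ matrices of norm at most 2, with $\mathbb EZ=\mu\,\mathrm{Id}$, then
$$\mathbb P(\|Z-\mu\,\mathrm{Id}\|>\epsilon\mu)\le2de^{-\epsilon^2\mu/6}\qquad(0<\epsilon\le1).$$
For an integer $k\in[48g,N]$, partition $[N]$ into intervals with lengths in $[k,2k]$. There are at most $N/k\le Nq$ of them. Take $\epsilon=\sqrt{12g/k}\le1/2$. With probability at least $1-2nNq/M^2=1-2/M$, all blocks satisfy
$$(1-\epsilon)q\,\mathrm{Id}\preceq L_I/|I|\preceq(1+\epsilon)q\,\mathrm{Id}.\tag{7}$$

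For the exact constant, choose $\max(1,g)\ll k\ll h_1$ and apply Theorem 4. In that regime $M\ge N/g\to\infty$. From now on let $k=\lceil48g\rceil$.

**Upper bound.** Apply Theorem 3 with $a=q/2$, $\rho=6$ and $w=2k$, and note that $k^2S\lesssim(g^2+h_1^2)S$.

**An idle item.** Suppose $g\ge8$ and put $j=\lfloor g/8\rfloor$. Take $m=\lfloor N/j\rfloor\ge4N/g$ disjoint intervals of length $j$. Let $Z$ count the pairs (item, interval) such that the item has no comparison in the interval. With $\theta=(1-p)^j$, each such event has probability $\pi_0=\theta^{n-1}\ge e^{-2qj}\ge M^{-1/4}$.

Events in different intervals are independent. Two items in the same interval have covariance $\pi_0^2(\theta^{-1}-1)\le\pi_0/(n-1)$, by Bernoulli's inequality. So $\operatorname{Var}Z\le2\,\mathbb EZ$, and
$$\mathbb P(Z=0)\le\frac2{mn\pi_0}\le\tfrac12M^{-3/4}\log M\le M^{-1/2}.$$
When $Z>0$, (2) gives $R\gtrsim g^2S$.

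**Lower bound.** Covering each window by blocks and using (7) gives $r_{I(t,h)}\gtrsim1/(p\min(h+k,N))$. By Theorem 2,
$$R\gtrsim\frac{\sigma^2}p\qquad\text{and}\qquad R\gtrsim S\inf_h\Big\{h^2+\frac{h_1^3}{h+k}\Big\}.$$
If $g<8h_1$, then $k\lesssim h_1$ and the second bound gives $R\gtrsim h_1^2S\gtrsim g^2S$. If $g\ge8h_1$, the idle item gives $R\gtrsim g^2S\ge h_1^2S$. $\square$

## 8. Proof of Theorem 6

**(a) Lower bound.** In Lemma 2, use one bottom eigenvector of each $L_{I(t,h)}$, scaled to squared norm $\min\{b^2/4,\,1/\lambda_{\min}\}$. It lies in $B_b$, and its squared norm is $\gtrsim_b1/(1+\kappa_{I(t,h)})$.

**(a) Upper bound.** Fix $t,h$ and write $I=I(t,h)$. If $\kappa_I=0$, set $\hat z_t=0$. Otherwise let $\hat z_t$ minimize
$$\ell(u)=\sum_{e\in G_I}\big[\log(1+\exp(x_e^\top u))-y_ex_e^\top u\big]$$
over $B_{b+2}$. By (5), it suffices to show that
$$\mathbb E\|\hat z_t-z_t\|^2\lesssim_{n,b}h\mathcal E_I+\frac1{1+\kappa_I}.\tag{8}$$
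The loss is at most $n(b+2)^2$, so we may assume $\kappa_I\ge1$ and $n^2h\mathcal E_I\le1$.

Since $G_I$ is connected, $\mathbb E\ell$ is coercive on $H$. Its minimizer $u^\circ$ satisfies
$$\sum_e\big[\psi(x_e^\top u^\circ)-\psi(x_e^\top z_{t(e)})\big]x_e=0.$$
By the mean value theorem, this reads $\sum_ec_ex_ex_e^\top(u^\circ-z_{t(e)})=0$ for some $c_e>0$. Lemma 1 holds for all weights, so the argument for (4) gives $\|u^\circ-z_t\|^2\le n^2h\mathcal E_I\le1$. In particular $u^\circ\in B_{b+2}$.

On $B_{b+2}$ we have $\nabla^2\ell\succeq\gamma L_I$, with $\gamma=\psi'(b+2)$. Put $d=\hat z_t-u^\circ$. Optimality of $\hat z_t$ gives
$$\gamma\,d^\top L_Id\le\xi^\top d,\qquad\xi=-\nabla\ell(u^\circ)=\sum_e(y_e-\mathbb Ey_e)x_e.$$
The vector $\xi$ has mean zero and covariance at most $L_I/4$. Hence
$$\mathbb E\,d^\top L_Id\le\gamma^{-2}\,\mathbb E\,\xi^\top L_I^{-1}\xi\le n/(4\gamma^2).$$
Since $\lambda_{\min}(L_I)\ge4\kappa_I/n^2$, (8) follows.

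**(b)** Put
$$U(h)=\min\Big\{nN,\ \frac N{p\min(h+1,N)}\Big\}.$$
Distinguish whether $(N/(pS))^{1/3}$ is below 1, in $[1,N]$, or above $N$. In each case $\inf_h\{h^2S+U(h)\}$ has the order stated in the theorem. It remains to show that the minimax risk has the order of this infimum.

For the lower bound, note that $\mathbb EL_I=np|I|\,\mathrm{Id}$. Apply Lemma 2 with
$$v_{tj}=c_t(\mathbf e_{2j-1}-\mathbf e_{2j})\quad(j\le n/2),\qquad c_t^2=\min\Big\{\frac{b^2}4,\ \frac1{2np|I(t,h)|}\Big\}.$$
All signed sums lie in $B_b$, and $\sum_{t,j}\|v_{tj}\|^2\gtrsim_bU(h)$.

For the upper bound we smooth first and then solve, as in [BLSR, ACT]. Define the centered win counts and their mean map:
$$Y_s=\frac1{np}\sum_{e\in G_s}(y_e-\tfrac12)x_e,\qquad\Gamma(u)=\frac1n\sum_{e\in\binom{[n]}2}\big(\psi(x_e^\top u)-\tfrac12\big)x_e.$$
The $Y_s$ are independent, with $\mathbb EY_s=\Gamma(z_s)$ and $\mathbb E\|Y_s-\mathbb EY_s\|^2\le1/(4p)$. On the convex set $B_b$, the Jacobian of $\Gamma$ lies between $\psi'(b)\,\mathrm{Id}$ and $\frac14\mathrm{Id}$.

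Let $\bar Y_t$ be the average of the $Y_s$ over $I(t,h)$, and let $\hat z_t$ minimize $\|\Gamma(u)-\bar Y_t\|$ over $B_b$. Then $\psi'(b)\|\hat z_t-z_t\|\le2\|\bar Y_t-\Gamma(z_t)\|$, so
$$\mathbb E\|\hat z_t-z_t\|^2\lesssim_bh\mathcal E_{I(t,h)}+\frac1{p|I(t,h)|}.$$
Sum over $t$ using (5). The total loss is also at most $b^2nN$. So the risk is $\lesssim_bh^2S+U(h)$ for every $h$. $\square$
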